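# Hochschild and cyclic (co)homology of quantum Heisenberg manifolds for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel found bases of the periodic cyclic (co)homology of the smooth quantum Heisenberg manifolds. We compute their Hochschild and cyclic homology and cohomology in every degree and for all parameters, and we do the same for their higher-dimensional analogues. Gabriel's seven cocycles generate cyclic cohomology over $\mathbb C[S]$ exactly when the parameter is Diophantine. We also construct the missing integral generator of $K_1$ and compute its pairings. As an application, for rationally independent parameters every continuous automorphism of the smooth algebra acts trivially on $K_1=\mathbb Z^3$, although automorphisms of the $C^*$-algebra realize all of $GL_3(\mathbb Z)$.

## 1. Introduction

### 1.1 The algebras

Write $e(t)=e^{2\pi it}$. Fix $r\ge1$, a vector $\theta\in\mathbb R^r$, and a bilinear form $\beta$ on $\mathbb R^r$ with integer matrix in the standard basis $\varepsilon_1,\dots,\varepsilon_r$. For $n\in\mathbb Z$ put
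$$\mathcal D_n=\{f\in C^\infty(\mathbb R^r): f(x+m)=e(-n\beta(m,x))f(x)\text{ for all }m\in\mathbb Z^r\}.$$
On $\mathcal D_n$ define
$$\nabla_0=2\pi in,\qquad \nabla_j=\frac{\partial}{\partial x_j}+2\pi in\,\beta(x,\varepsilon_j)\quad(1\le j\le r).$$
Let $\mathcal D$ be the Fréchet space of sums $f=\sum_nf_n$, with $f_n\in\mathcal D_n$, such that $\sup_{n,x}|\nabla_{j_1}\cdots\nabla_{j_l}f_n(x)|<\infty$ for every word in $\nabla_0,\dots,\nabla_r$. By Fourier series along the fibres, this is the space of smooth functions on a circle bundle over $\mathbb T^r$. It is a Fréchet $*$-algebra for
$$(fg)(x)=f(x+q\theta/2)\,g(x-p\theta/2),\qquad f^*=\bar f\qquad(f\in\mathcal D_p,\ g\in\mathcal D_q).$$

The $\nabla_j$ are derivations. They span a complex Lie algebra $\mathfrak g$ in which $\nabla_0$ is central and
$$[\nabla_j,\nabla_l]=(\beta(\varepsilon_j,\varepsilon_l)-\beta(\varepsilon_l,\varepsilon_j))\nabla_0 .$$
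The functional $\tau(f)=\int_{\mathbb T^r}f_0$ is a $\mathfrak g$-invariant trace.

The **Heisenberg case** is $r=2$, $\beta(m,x)=cm_1x_2$ with $c\ge1$, and $\theta=(2\mu,2\nu)$. Then $\mathcal D$ is the algebra of smooth vectors for the Heisenberg group action on Rieffel's quantum Heisenberg manifold $D=D^c_{\mu\nu}$ [R]. Indeed, the $C^*$-norm of a homogeneous element is its supremum norm, and taking homogeneous components is contractive.

The coordinates of Gabriel [G] are $F(n,x)=f_n(x-n\theta/2)$, and his derivations are $(\partial_1,\partial_2,\partial_3)=-(\nabla_1,\nabla_2,\nabla_0)$. (For the Leibniz rule to hold, the factor $x$ in his formula for $\partial_2$ must be read as $x-p\mu$.) His cochains are
$$\varphi_{i_1,\dots,i_k}(a_0,\dots,a_k)=\sum_\pi\operatorname{sgn}(\pi)\,\tau(a_0\,\partial_{i_{\pi(1)}}a_1\cdots\partial_{i_{\pi(k)}}a_k).$$

### 1.2 Previous results

In the Heisenberg case the following is known.

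* Abadie [A1, A2] proved that $K_0(D)=\mathbb Z^3\oplus\mathbb Z/c$, that $K_1(D)=\mathbb Z^3$, and that $\tau(K_0(D))=\mathbb Z+\theta_1\mathbb Z+\theta_2\mathbb Z$.
* Gabriel [G], using the exact sequences of Gabriel and Grensing [GG], proved that $(\tau,\varphi_{1,3},\varphi_{2,3})$ and $(\varphi_1,\varphi_2,\varphi_{1,2,3})$ are bases of $HP^0(\mathcal D)$ and $HP^1(\mathcal D)$, and that Chern characters span $HP_*(\mathcal D)$. For the non-periodic theory he obtained a lower bound: these six cocycles and $\varphi_3$ are linearly independent.
* Gabriel also constructed unitaries $U_1,U_2,U_3$ generating a subgroup of index $c$ in $K_1$. He left the construction of integral generators open [G, §9].

Periodic cyclic theory is now known to be invariant under Rieffel deformation in general [Ne, CTY]. These results and [GG] concern diffotopy-invariant theories, and do not determine $HH$ or $HC$. For noncommutative tori, which include the case $\beta=0$, the non-periodic theory goes back to Connes [C] and Nest [N]. Connes' Koszul resolution and his use of small divisors are the model for this paper. I know of no earlier computation of $HH$ or $HC$ for irrational quantum Heisenberg manifolds.

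### 1.3 New results

All chains use completed projective tensor products, and all cochains are continuous. Homology means cycles modulo boundaries, without taking closures.

Let $C$ be the Hochschild mixed complex of $\mathcal D$. Let $E=(\Lambda^*\mathfrak g^*,\,b=0,\,B=d)$, where $d$ is the Chevalley–Eilenberg differential. Thus
$$HC_k(E)=\Lambda^k\mathfrak g^*/d\Lambda^{k-1}\mathfrak g^*\oplus H^{k-2}(\mathfrak g)\oplus H^{k-4}(\mathfrak g)\oplus\cdots .$$
The map $\tau\otimes1$ is a graded trace on $\mathcal D\otimes\Lambda^*\mathfrak g^*$ that commutes with $d$. Hence Connes' characteristic map
$$\chi(a_0\otimes\dots\otimes a_k)=\tfrac1{k!}(\tau\otimes1)(a_0\,da_1\cdots da_k)$$
is a morphism of mixed complexes $C\to E$.

Put $A=\mathcal D_0=C^\infty(\mathbb T^r)$ and $U_j=e(x_j)$ for $1\le j\le r$. Choose finitely many $\xi_i\in\mathcal D_1$ with $\sum|\xi_i(x)|^2=1$, so that $\sum\xi_i\xi_i^*=\sum\xi_i^*\xi_i=1$. Define $\gamma f=\sum\xi_i^*f\xi_i$. Explicitly, for $f\in\mathcal D_n$,
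$$(\gamma f)(x)=f(x+\theta)\sum_i\overline{\xi_i\big(x+\tfrac{n+1}2\theta\big)}\;\xi_i\big(x-\tfrac{n-1}2\theta\big).\tag{1}$$
On $A$ this is translation by $\theta$. Let $\delta$ act on $\mathcal D_n$ as the scalar $\delta_n=(\sum_j|e(n\theta_j)-1|^2)^{1/2}$, which is comparable to $\operatorname{dist}(n\theta,\mathbb Z^r)$.

Let $F_1\subset A$ be the closed span of the $e(m\cdot x)$ with $m\cdot\theta\notin\mathbb Z$. Let $F_2$ be the closed span of the $\mathcal D_n$ with $n\theta\notin\mathbb Z^r$. The answer involves three spaces:
$$Z=\{z\in\mathcal D\text{ central}:\tau(z)=0\},\qquad P=\frac{F_1}{(\gamma-1)F_1},\qquad Q=\frac{F_2}{(\gamma-1)F_2+\delta F_2}.$$
If $H=W/\phi(W_1)$ for a continuous linear map $\phi:W_1\to W$ of Fréchet spaces, we write
$$H'=\ker\phi^t\subset W',\qquad H^\dagger=(W_1/\ker\phi)'/\phi^t(W').$$

**Theorem A.** *Let $r,\beta,\theta$ be arbitrary.*

*(a) There are vector space decompositions, with first summands given by $\chi$,*
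$$HC_k(\mathcal D)\cong HC_k(E)\oplus R_k,\qquad HH_k(\mathcal D)\cong\Lambda^k\mathfrak g^*\oplus R_k\oplus R_{k-1},$$
$$HC^k(\mathcal D)\cong HC_k(E)^*\oplus R^k,\qquad HH^k(\mathcal D)\cong\Lambda^k\mathfrak g\oplus R^k\oplus R^{k-1}.$$
*The operator $S$ respects the decompositions of $HC$ and vanishes on $R_*$ and $R^*$. In particular, $\chi$ induces isomorphisms on $HP_*$ and $HP^*$.*

*(b) With binomial coefficients equal to zero outside their usual range,*
$$R_k\cong Z^{\oplus\binom rk}\oplus(P\oplus Q)^{\oplus\binom{r-1}k},\qquad R^k\cong (Z')^{\oplus\binom rk}\oplus(P^\dagger\oplus Q^\dagger)^{\oplus\binom{r-1}{k-1}}.$$

*(c) Each of $Z,P,P^\dagger,Q,Q^\dagger$ is zero or infinite-dimensional. Moreover:*

* *$Z=0$ if and only if $1,\theta_1,\dots,\theta_r$ are rationally independent.*
* *$P=0\iff P^\dagger=0\iff$ there are $\epsilon,s>0$ with $\operatorname{dist}(m\cdot\theta,\mathbb Z)\ge\epsilon|m|^{-s}$ for all $m\in\mathbb Z^r$ such that $m\cdot\theta\notin\mathbb Z$.*
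* *$Q=0\iff Q^\dagger=0\iff$ there are $\epsilon,s>0$ with $\operatorname{dist}(n\theta,\mathbb Z^r)\ge\epsilon|n|^{-s}$ for all $n\in\mathbb Z$ such that $n\theta\notin\mathbb Z^r$.*

The last two conditions differ. For $\theta=(\sqrt2,\lambda)$ with $\lambda$ a Liouville number, $Z=Q=0$ but $P\ne0$.

Call $\theta$ *Diophantine* if there are $\epsilon,s>0$ with $\operatorname{dist}(m\cdot\theta,\mathbb Z)\ge\epsilon|m|^{-s}$ for all nonzero $m\in\mathbb Z^r$.

**Corollary B.** *In the Heisenberg case, for all $c,\mu,\nu$, cyclic cohomology is given by the following table, where $j\ge1$.*

| $k$ | basis of the summand $HC_k(E)^*$ | complement $R^k$ |
|---|---|---|
| $0$ | $\tau$ | $Z'$ |
| $1$ | $\varphi_1,\ \varphi_2,\ \varphi_3$ | $Z'\oplus Z'\oplus P^\dagger\oplus Q^\dagger$ |
| $2$ | $S\tau,\ \varphi_{1,3},\ \varphi_{2,3}$ | $Z'\oplus P^\dagger\oplus Q^\dagger$ |
| $2j+1$ | $S^j\varphi_1,\ S^j\varphi_2,\ S^{j-1}\varphi_{1,2,3}$ | $0$ |
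| $2j+2$ | $S^{j+1}\tau,\ S^j\varphi_{1,3},\ S^j\varphi_{2,3}$ | $0$ |

*The following are equivalent: $\theta$ is Diophantine; $HC^1(\mathcal D)$ is finite-dimensional; the seven cocycles generate $HC^*(\mathcal D)$ over $\mathbb C[S]$. In that case the only relation is $S\varphi_3=0$, and Hochschild homology and cohomology have dimensions $1,3,3,1,0,\dots$.*

The cohomological part of Gabriel's theorem is the limit of this table under $S$. The next theorem makes his odd homology basis integral. For a unitary matrix $u$ over $\mathcal D$, put $\omega_j=u^*\nabla_ju$ and
$$w_j(u)=\frac{\tau(\omega_j)}{2\pi i},\qquad \deg u=-\frac{\tau(\omega_0[\omega_1,\omega_2])}{8\pi^2},$$
where $\tau$ includes the unnormalized matrix trace. In the normalization of [G],
$$\langle u,\varphi_j\rangle=-\sqrt{2\pi i}\,w_j(u)\quad(j=1,2),\qquad\langle u,\varphi_{1,2,3}\rangle=(2\pi i)^{3/2}\deg u,$$
and $w_0$ corresponds in the same way to $\varphi_3$. So these are homomorphisms on $K_1(\mathcal D)=K_1(D)$.

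**Theorem C.** *In the Heisenberg case there is an explicit unitary $V\in M_3(\mathcal D)$ such that $[U_1],[U_2],[V]$ is a $\mathbb Z$-basis of $K_1(D)$. On this basis, $(w_1,w_2,\deg)$ takes the values*
$$(1,0,0),\qquad(0,1,0),\qquad(2\nu,-2\mu,1).$$

**Theorem D.** *In the Heisenberg case, suppose that $1,2\mu,2\nu$ are rationally independent. Then every continuous algebra automorphism of $\mathcal D$ acts as the identity on $K_1(\mathcal D)$.*

## 2. Preliminaries

A continuous derivation $X$ acts on $C$ by the Lie derivative $L_X$, which applies $X$ to each factor in turn. It also acts by the cap product
$$\iota_X(a_0\otimes\dots\otimes a_k)=a_0X(a_1)\otimes a_2\otimes\dots\otimes a_k.$$
We use the Rinehart–Goodwillie formulas [L, §4.1]:
$$B\iota_X+\iota_XB=L_X\ \text{ on }HH_*,\qquad L_XS=0\ \text{ on }HC_*\text{ and }HC^*.\tag{2}$$
The homotopies proving them are given by finite formulas, so they are continuous. We also have $\iota_X\iota_Y=-\iota_Y\iota_X$ on $HH_*$, because $X\smile Y+Y\smile X$ is the coboundary of $-XY$. We abbreviate $L_{\nabla_j}$ to $L_j$.

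We use Connes' theorem [C] that $a_0\otimes\dots\otimes a_k\mapsto\frac1{k!}a_0\,da_1\cdots da_k$ identifies $(HH_*(A),B)$ with the de Rham complex $(\Omega^*,d)$ of $\mathbb T^r$.

For a complex $Y$ of Fréchet spaces, say that $H_k(Y)$ is *presented* as $W/\phi(W_1)$ if a continuous linear map from $W$ to the $k$-cycles induces a bijection $W/\phi(W_1)\to H_k(Y)$.

**Lemma 1.** *(i) A continuous quasi-isomorphism of Fréchet complexes induces a quasi-isomorphism of their continuous duals.*

*(ii) If each $H_k=H_k(Y)$ is presented, then $H^k(Y')\cong H_k'\oplus H_{k-1}^\dagger$.*

*Proof.* (i) The cone is an exact Fréchet complex. Its dual is exact by the open mapping and Hahn–Banach theorems.

(ii) Let $N_k\subset Y_k$ be the space of cycles. A presentation gives a quasi-isomorphism of two-term complexes
$$[W_1/\ker\phi\to W]\longrightarrow[Y_{k+1}/N_{k+1}\to N_k].$$
Its left component is continuous by the closed graph theorem. By (i), we may compute $H_k'$ and $H_k^\dagger$ from the second complex. By Hahn–Banach, restriction to $N_k$ maps $H^k(Y')$ onto $H_k'$, with kernel $(Y_k/N_k)'/\partial^tN_{k-1}'=H_{k-1}^\dagger$. ∎

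## 3. A free resolution

Although $\mathcal D_1$ need not contain a unitary, the family $(\xi_i)$ can play the role of one in a Koszul complex. On the free bimodule $M=\mathcal D\hat\otimes\mathcal D$ define bimodule maps
$$T_0(a\otimes b)=\sum_ia\xi_i\otimes\xi_i^*b,\qquad T_j(a\otimes b)=aU_j\otimes U_j^*b\quad(1\le j\le r).$$
They commute, since $U_jf=e(n\theta_j)fU_j$ for $f\in\mathcal D_n$. Let $\Lambda$ be the exterior algebra on $\varepsilon_0,\dots,\varepsilon_r$, and let $i_j$ be the contraction removing $\varepsilon_j$. We write $\Lambda\mathbb C^r$ for the subalgebra generated by $\varepsilon_1,\dots,\varepsilon_r$.

**Proposition 2.** *The complex $\big(M\otimes\Lambda,\ \sum_{j=0}^r(T_j-1)i_j\big)$, augmented by multiplication, is a resolution of $\mathcal D$ with a continuous linear contraction.*

*Proof.* By the kernel theorem, $M$ consists of the families $\Phi_{p,q}(x,y)$ with the quasi-periodicity of $\mathcal D_p$ in $x$ and of $\mathcal D_q$ in $y$, on which every word in the $\nabla_j^x,\nabla_j^y$ is uniformly bounded. Put $t=x-y-(p+q)\theta/2\in\mathbb T^r$. Smooth functions of $t$ act continuously on $M$. For $j\ge1$, the operator $T_j-1$ is multiplication by $s_j=e(t_j)-1$.

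Let $M_0$ be the space of rapidly decreasing sequences $\mathbb Z\to\mathcal D$. Let $\mathrm{ev}:M\to M_0$ send $a\otimes b$, for $a\in\mathcal D_p$, to $ab$ placed in position $p$. We first show that $\mathrm{ev}$ is a homotopy equivalence from $(M\otimes\Lambda\mathbb C^r,\ \partial=\sum_{j\ge1}s_ji_j)$ to $M_0$.

Let $I=[-\frac12,\frac12]^r$. Define $\Psi:M\to C^\infty(I,M_0)$ by letting the component of $(\Psi\Phi)(t)$ in position $p$ and degree $p+q$ be
$$z\longmapsto e(p\beta(z,t))\,\Phi_{p,q}(z+t+q\theta/2,\ z-p\theta/2).$$
This function lies in $\mathcal D_{p+q}$. Under $\Psi$, the operators $\partial/\partial t_j$ and $\nabla_j^z$ correspond respectively to
$$\nabla_j^x-2\pi ip\,\beta(t+q\theta/2,\varepsilon_j),\qquad\nabla_j^x+\nabla_j^y+2\pi ip\,(\beta(\varepsilon_j,t)-\beta(t,\varepsilon_j)).$$
These relations and their inverses have coefficients polynomial in $p,q,t$. Hence $\Psi$ is continuous, and it restricts to a topological isomorphism between the subspaces of elements supported in $t\in[-\frac13,\frac13]^r$. Also $(\Psi\Phi)(0)=\mathrm{ev}\,\Phi$.

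The function $s_j/t_j$ is smooth and nowhere zero on $I$. So Hadamard's lemma, applied one variable at a time, gives a continuous homotopy $h_1$ on $C^\infty(I,M_0)\otimes\Lambda\mathbb C^r$. It joins the identity to the map that is evaluation at $0$ in exterior degree zero and vanishes in positive degrees.

Choose a cutoff $\rho(t)$ supported in $[-\frac13,\frac13]^r$ and equal to $1$ near $0$. Put
$$h=\Psi^{-1}\rho h_1\Psi+(1-\rho)\frac{\sum_j\bar s_j\,\varepsilon_j\wedge}{\sum_j|s_j|^2}.$$
Then $\partial h+h\partial=1-\Psi^{-1}\rho\,\mathrm{ev}$, and $\mathrm{ev}\,\Psi^{-1}\rho=1$ on $M_0$. So $\mathrm{ev}$ is a homotopy equivalence.

The full complex is the cone of $T_0-1$ on $M\otimes\Lambda\mathbb C^r$. Since $\sum\xi_i\xi_i^*=1$, the map $\mathrm{ev}$ intertwines $T_0$ with the shift on $M_0$. It therefore induces a homotopy equivalence of cones. Finally,
$$0\to M_0\xrightarrow{\ \mathrm{shift}-1\ }M_0\xrightarrow{\ \mathrm{sum}\ }\mathcal D\to0$$
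is continuously split exact, by taking partial sums. ∎

Set $W_j=U_j$ for $j\ge1$ and $W_0=\xi_i$, with a sum over $i$ understood whenever $W_0$ occurs. Put $\gamma_0=\gamma$, and $\gamma_jf=U_j^*fU_j$ for $j\ge1$. Thus $\gamma_j=e(-n\theta_j)$ on $\mathcal D_n$ for $j\ge1$.

**Corollary 3.** *The map $\kappa:\big(\mathcal D\otimes\Lambda,\sum_{j=0}^r(\gamma_j-1)i_j\big)\to(C,b)$ given by*
$$\kappa(f\,\varepsilon_{j_1}\wedge\dots\wedge\varepsilon_{j_k})=\sum_\pi\operatorname{sgn}(\pi)\,(W_{j_{\pi(1)}}\cdots W_{j_{\pi(k)}})^*f\otimes W_{j_{\pi(1)}}\otimes\dots\otimes W_{j_{\pi(k)}}$$
*is a continuous homotopy equivalence. With $\iota=\iota_{\nabla_0}$, it satisfies*
$$\iota\kappa=2\pi i\,\kappa\circ(\gamma\otimes i_0).\tag{3}$$

For $f=1$ these are, up to sign, the cycles of [G, §9].

*Proof.* Map the resolution of Proposition 2 to the bar resolution by sending the generator $\varepsilon_{j_1}\wedge\dots\wedge\varepsilon_{j_k}$ to
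$$\sum_\pi\operatorname{sgn}(\pi)\,1\otimes W_{j_{\pi(1)}}\otimes\dots\otimes W_{j_{\pi(k)}}\otimes(W_{j_{\pi(1)}}\cdots W_{j_{\pi(k)}})^*.$$
In the bar differential, the inner faces cancel in pairs, because distinct $W_j$ commute up to scalars of modulus one. The first face gives $\sum T_ji_j$. The last gives $-\sum i_j$, since $W_jW_j^*=1$.

So this is a chain map over the identity of $\mathcal D$ between linearly split free resolutions. It is therefore a bimodule homotopy equivalence. Tensoring with $\mathcal D$ over the enveloping algebra gives $\kappa$.

For (3), note that $\nabla_0U_j=0$ and $\nabla_0\xi_i=2\pi i\,\xi_i$. ∎

**Lemma 4.** *An element $f$ is central if and only if $\gamma_jf=f$ for $0\le j\le r$.*

*Proof.* Necessity is clear. Conversely, such an $f$ commutes with $A$. For $\eta\in\mathcal D_1$ we get
$$\eta f=\sum(\eta\xi_i^*)f\xi_i=f\eta,\qquad f\eta^*=\sum\xi_i^*f(\xi_i\eta^*)=\eta^*f.$$
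The spaces $\mathcal D_{\pm1}$ generate a dense subalgebra. ∎

## 4. Proof of Theorem A(a) and (b)

Split $C=C^0\oplus C^\times$ according to whether the total degree for the grading $(\mathcal D_n)$ is zero or not. Split $\mathcal D=A\oplus\mathcal D^\times$ and $Z=Z^0\oplus Z^\times$ in the same way. The map $\kappa$ respects this splitting. On $C^\times$, the map $\chi$ vanishes and $L_0$ is invertible. On $C^0$ we have $L_0=0$. Put $\mathcal K=\ker\chi=\mathcal K^0\oplus C^\times$.

A superscript $\gamma$ will denote the kernel of $\gamma-1$, and a subscript $\gamma$ its cokernel.

### Step 1. Hochschild homology in total degree zero

On $A\otimes\Lambda$ the Koszul differential is $(\gamma-1)i_0$. For $0\notin J$, identify $f\varepsilon_J$ with $(2\pi i)^{|J|}f\,dx_J$. Corollary 3 gives an exact sequence
$$0\to(\Omega^k)_\gamma\to HH_k(C^0)\xrightarrow{\ \Pi\ }(\Omega^{k-1})^\gamma\to0,\tag{4}$$
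where the first map is induced by $A\subset\mathcal D$, and $\Pi$ by $2\pi i\cdot i_0$.

By (3), $\iota$ is $\Pi$ followed by the natural map $(\Omega^{k-1})^\gamma\to(\Omega^{k-1})_\gamma\subset HH_{k-1}(C^0)$. This natural map is injective, by Fourier series. The operator $\iota$ commutes with each $L_j$ because $\nabla_0$ is central. It anticommutes with $B$ by (2).

Consequently $B$ acts as $d$ on the left term of (4) and as $-d$ on the right term. For $j\ge1$, $L_j$ acts as $\partial/\partial x_j$ on both.

Let $\alpha^0,\dots,\alpha^r$ be the basis of $\mathfrak g^*$ dual to the $\nabla_j$. For $f\in A$ and $|J|=k$, the formula for $\kappa$ gives
$$\chi\kappa(f\varepsilon_J)=(2\pi i)^k\tau(f)\,\alpha^J.$$
This holds exactly if $0\notin J$, and modulo terms without $\alpha^0$ if $0\in J$. So $\chi$ maps (4) to the exact sequence
$$0\to\Lambda^k\langle\alpha^1,\dots,\alpha^r\rangle\to\Lambda^k\mathfrak g^*\to\Lambda^{k-1}\langle\alpha^1,\dots,\alpha^r\rangle\to0,$$
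and on both outer terms it is the mean value of forms.

Thus $\chi$ is onto in Hochschild homology, and hence onto on chains. If $\bar\Omega$ denotes the forms of mean zero, the snake lemma gives
$$0\to(\bar\Omega^k)_\gamma\to HH_k(\mathcal K^0)\to(\bar\Omega^{k-1})^\gamma\to0.\tag{5}$$

### Step 2. The splitting

Define an endomorphism $\Theta$ of the mixed complex $C$ by
$$\Theta=\sum_{j\ge1}L_j^2\ \text{ on }C^0,\qquad\Theta=L_0\ \text{ on }C^\times.$$
Since $\tau$ is invariant, $\chi$ intertwines $L_j$ with the coadjoint action on $E$. That action replaces $\alpha^0$ by a combination of $\alpha^1,\dots,\alpha^r$ and kills the latter, so its square is zero. Hence $\Theta(C)\subset\mathcal K$.

The Laplacian is invertible on $\bar\Omega$ and commutes with $\gamma$. By (5), $\Theta|_{\mathcal K}$ is bijective on $HH_*(\mathcal K)$. It is then bijective on $HC_*(\mathcal K)$ by Connes' exact sequence, and on both cohomologies by Lemma 1.

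Therefore $\Theta:C\to\mathcal K$ splits the long exact sequences of $0\to\mathcal K\to C\to E\to0$ in all four theories, compatibly with $S$. Put $R_k=HC_k(\mathcal K)$ and $R^k=HC^k(\mathcal K)$.

By (2), $\Theta S=0$, so $S$ vanishes on $R_*$ and $R^*$. Connes' sequence for $\mathcal K$ therefore breaks into
$$0\to R_{k-1}\to HH_k(\mathcal K)\to R_k\to0,$$
and similarly in cohomology. The periodic theories of $\mathcal K$ vanish, because the direct limit, inverse limit and $\lim^1$ of a system of zero maps vanish. This proves (a). It also gives
$$R_k=HH_k(\mathcal K)/B\,HH_{k-1}(\mathcal K).\tag{6}$$

### Step 3. Cyclic homology in total degree zero

In each Fourier mode $m\ne0$, choose an orthonormal basis of $\mathbb R^r$ beginning with $m/|m|$. This identifies $(\bar\Omega,d)$, topologically and $\gamma$-equivariantly, with
$$[\bar\Omega^0\xrightarrow{\ \cong\ }\bar\Omega^0]\otimes\Lambda\mathbb C^{r-1}.$$
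So both outer complexes in (5) are acyclic for $B$. Hence (5) stays exact after dividing each term by the image of $B$.

Since $\bar\Omega^0=Z^0\oplus F_1$ and $F_1^\gamma=0$, formula (6) yields
$$0\to(Z^0\oplus P)\otimes\Lambda^k\mathbb C^{r-1}\to HC_k(\mathcal K^0)\to Z^0\otimes\Lambda^{k-1}\mathbb C^{r-1}\to0.$$
The left map is induced by $\kappa$. An element $z$ of the right term, viewed in $Z^0\otimes\Lambda^{k-1}\mathbb C^r$, lifts continuously to the Hochschild cycle $(2\pi i)^{-1}\kappa(\varepsilon_0\wedge z)$. By Step 1, subtracting a combination of the cycles $\kappa(1\cdot\varepsilon_J)$ with $0\notin J$, depending continuously on $z$, puts this lift in $\mathcal K^0$.

Thus $HC_k(\mathcal K^0)$ is presented as
$$(Z^0)^{\oplus\binom rk}\oplus P^{\oplus\binom{r-1}k}.\tag{7}$$

### Step 4. Nonzero total degree

Let $Y=\mathcal D^\times\otimes\Lambda\mathbb C^r$, with differential $\sum_{j\ge1}(\gamma_j-1)i_j$. The Koszul complex of $\mathcal D^\times$ is the cone of $\gamma-1$ on $Y$. So we have an exact sequence
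$$0\to H_k(Y)_\gamma\to HH_k(C^\times)\to H_{k-1}(Y)^\gamma\to0.$$
By (3), $\iota/2\pi i$ is the surjection here followed by the natural map $H(Y)^\gamma\to H(Y)_\gamma$. Hence
$$\operatorname{im}\iota\subset H(Y)_\gamma\subset\ker\iota.$$
The operator $B\iota+\iota B=L_0$ is invertible and commutes with $B$ and $\iota$. It follows that both inclusions are equalities and that $HH_*(C^\times)=\ker\iota\oplus\operatorname{im}B$. Together with (6), this gives
$$HC_k(C^\times)\cong H_k(Y)_\gamma,\qquad H_k(Y)^\gamma\xrightarrow{\ \cong\ }H_k(Y)_\gamma.\tag{8}$$

Write $\mathcal D^\times=F_2\oplus F_3$, where $F_3$ collects the degrees $n\ne0$ with $n\theta\in\mathbb Z^r$.

On $F_3$ the differential of $Y$ vanishes. By (8) and Lemma 4, its contribution is $F_3^\gamma\otimes\Lambda^k\mathbb C^r=Z^\times\otimes\Lambda^k\mathbb C^r$.

On $\mathcal D_n\subset F_2$, the differential is contraction with the covector $(e(-n\theta_j)-1)_j$, which has length $\delta_n>0$. A unitary change of basis of $\mathbb C^r$, depending on $n$, turns it into $\delta_ni_1$. These changes of basis form a topological automorphism of $F_2\otimes\Lambda\mathbb C^r$ commuting with $\gamma$. So the homology of this part of $Y$ is $(F_2/\delta F_2)\otimes\Lambda^k\mathbb C^{r-1}$, with coinvariants $Q\otimes\Lambda^k\mathbb C^{r-1}$.

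Hence $\kappa$ presents $HC_k(C^\times)$ as
$$(Z^\times)^{\oplus\binom rk}\oplus Q^{\oplus\binom{r-1}k}.\tag{9}$$

Formulas (7) and (9) give $R_k$. The trigonometric polynomials in $F_1$ lie in $(\gamma-1)F_1$, and the finite sums of homogeneous elements of $F_2$ lie in $\delta F_2$. So the denominators of $P$ and $Q$ are dense, and $P'=Q'=0$. Also $Z^\dagger=0$, since $Z$ is presented without relations. Lemma 1(ii), applied to the cyclic total complex of $\mathcal K$, now gives $R^k$. ∎

## 5. Small divisors

### Proof of Theorem A(c)

**The space $Z$.** If $m\cdot\theta\in\mathbb Z$ for some $m\ne0$, then all positive powers of $e(m\cdot x)$ lie in $Z$. Otherwise $Z^0=0$ and $F_3=0$, so $Z=0$.

**Reduction for $P$ and $Q$.** Each is of the form $H=W/\phi(W_1)$ with dense range, and we may take $\phi$ injective. If $\phi$ is onto, it is an isomorphism and $H^\dagger=0$.

If $\phi$ is not onto, its range is not closed. Then $H$ is infinite-dimensional, since a range of finite codimension is closed. Suppose $H^\dagger$ were finite-dimensional. Adjoining finitely many functionals to $\phi$ would give a map $W_1\to W\oplus\mathbb C^s$ with surjective transpose. By the closed range theorem this map has closed range. Then so does $\phi$, a contradiction.

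It remains to decide when $P$ and $Q$ vanish.

**The space $P$.** If the stated bound holds, $\gamma-1$ is invertible on $F_1$ by Fourier series. Otherwise choose distinct $m_l$ with $0<|e(m_l\cdot\theta)-1|\le|m_l|^{-l}$. Then $\sum_l(e(m_l\cdot\theta)-1)\,e(m_l\cdot x)$ lies in $F_1$ but not in $(\gamma-1)F_1$.

**The space $Q$.** If the stated bound holds, $\delta$ is invertible on $F_2$, so $Q=0$.

Suppose the bound fails. Then $\theta\notin\mathbb Q^r$, and there are $n_l\to\infty$ and $a_l\in\mathbb Z^r$ with
$$0<\eta_l:=|n_l\theta-a_l|\le n_l^{-l}.$$
Dividing by a common factor preserves this inequality. It also preserves $n_l\to\infty$, because $\eta_l\to0$. So we may assume that $n_l$ and the coordinates of $a_l$ have no common factor, and that the $n_l$ are distinct.

Fix $l$ and write $n=n_l$, $a=a_l$, $\theta'=a/n$. Let $\gamma'$ be the operator (1) on $\mathcal D_n$ with $\theta'$ in place of $\theta$. Quasi-periodicity of the $\xi_i$ gives
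$$(\gamma'f)(x)=e\big(\beta(a,\,x-\tfrac{n-1}2\theta')\big)\,f(x+\theta').$$
Thus $\gamma'$ preserves the supremum norm, and
$$((\gamma')^nf)(x)=e(n\beta(a,x))f(x+a)=f(x).$$
So the functional $\lambda_l(f)=\sum_{j=0}^{n-1}((\gamma')^jf)(0)$ satisfies $\lambda_l\gamma'=\lambda_l$ and $|\lambda_l(f)|\le n\|f\|_\infty$.

The first partial derivatives of $\xi_i$ at a point $y$ are $O(1+|y|)$. Differentiate (1) with respect to $\theta$, for $x\in[0,1]^r$, and use $|\theta-\theta'|=\eta_l/n$. This gives
$$\|(\gamma-\gamma')g\|_\infty\le C_1n\eta_l\Big(\|g\|_\infty+\sum_{j\ge1}\|\nabla_jg\|_\infty\Big)\qquad(g\in\mathcal D_n),$$
with $C_1$ independent of $l$. Also $\delta_n\le2\pi\eta_l$. Since $\lambda_l(\gamma-1)=\lambda_l(\gamma-\gamma')$, every $f\in(\gamma-1)F_2+\delta F_2$ satisfies
$$\lambda_l(f_{n_l})=O(n_l^2\eta_l).\tag{10}$$

Take a smooth function $\rho$ supported in $(-\frac12,\frac12)^r$ with $\rho(0)=1$. Let $h_l\in\mathcal D_{n_l}$ equal $\rho(n_lx)$ on $[-\frac12,\frac12]^r$. For $0<j<n_l$, the point $ja_l/n_l$ lies in $\frac1{n_l}\mathbb Z^r\setminus\mathbb Z^r$, where $h_l$ vanishes. Hence $\lambda_l(h_l)=1$.

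Each seminorm of $h_l$ grows at most polynomially in $n_l$. So $f=\sum_l\eta_l^{1/2}h_l$ belongs to $F_2$. It has $\lambda_l(f_{n_l})=\eta_l^{1/2}$, which violates (10). Hence $Q\ne0$. ∎

### Proof of Corollary B

Here $d\alpha^0=-c\,\alpha^1\wedge\alpha^2$, and $d$ vanishes on all other basis monomials. Reading off $HC_*(E)$ gives the middle column and the relation $S\varphi_3=0$. Theorem A(b) gives the last column.

By Theorem A(c), $\theta$ is Diophantine exactly when $Z=P=0$. In that case $Q=0$ as well, as one sees by taking $m=n\varepsilon_1$, so all $R_k$ and $R^k$ vanish. Otherwise $R^1$ is infinite-dimensional. ∎

## 6. Proof of Theorem C

For $a\in\mathbb Z$, let $\mathcal S_a$ be the space of smooth functions on $\mathbb R^2$ with $s(x+m)=e(-am_1x_2)s(x)$. Thus $\mathcal D_n=\mathcal S_{nc}$. On $\mathcal S_a$ put $\nabla_1=\partial_{x_1}$ and $\nabla_2=\partial_{x_2}+2\pi iax_1$, so that $[\nabla_1,\nabla_2]=2\pi ia$. In this section a dagger denotes the pointwise conjugate transpose.

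**Auxiliary matrices.** Given integers $a_1,a_2,a_3$ with sum zero, we construct a smooth map $H:\mathbb R^2\to SU(3)$ whose $l$-th column has entries in $\mathcal S_{a_l}$.

Choose smooth real functions $\rho,\rho'$ supported in $(-\frac12,\frac12)$ and $(0,1)$, with $\sum_{m\in\mathbb Z}(\rho^2+\rho'^2)(x_1+m)=1$. For any $p,p'\in\mathbb Z$, the functions
$$s=\sum_m\rho(x_1+m)e(pmx_2)\in\mathcal S_p,\qquad s'=\sum_m\rho'(x_1+m)e(p'mx_2)\in\mathcal S_{p'}$$
satisfy $|s|^2+|s'|^2=1$.

If two columns $u,u'$ have types $a,a'$, take $p'=p+a-a'$ and replace them by $su+s'u'$ and $-\bar s'u+\bar su'$. The matrix stays in $SU(3)$, and the new types are $a+p$ and $a'-p$. Starting from the identity, two such moves produce $H$.

**The unitary.** Put
$$(k_l)=(1,0,-1),\qquad(a_l)=(1-c,\,c-1,\,0),\qquad b_l=a_l+ck_l,\qquad\sigma_l=\tfrac12k_l(a_l+b_l).$$
Then $\sum a_l=\sum b_l=0$ and $\sum\sigma_l=1$. Let $H$ and $G$ be matrices as above, with columns $u_l$ of type $a_l$ and $v_l$ of type $b_l$ respectively. Define
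$$V=V_1+V_2+V_3,\qquad V_l(x)=e(\sigma_l\theta_2x_1)\;v_l(x+k_l\theta/2)\;u_l(x-k_l\theta/2)^\dagger.$$
The scalar factor is what makes $V_l$ lie in $M_3(\mathcal D_{k_l})$. The product formula gives
$$V_l^*V_m=\delta_{lm}u_lu_l^\dagger,\qquad V_lV_m^*=\delta_{lm}v_lv_l^\dagger.$$
So $V$ is unitary. For this unitary, $\omega_0=2\pi iN$, where $N=H\Delta H^\dagger$ and $\Delta=\operatorname{diag}(k_l)$. In particular $w_0(V)=0$.

**Pairings of degree one.** Put $(t_1,t_2)=(\theta_2,-\theta_1)$. For $j=1,2$, differentiation gives
$$V_l^*\nabla_jV_l=u_l(\nabla_ju_l)^\dagger+\Big((v_l^\dagger\nabla_jv_l)(x+k_l\theta)+2\pi i\sigma_lt_j\Big)u_lu_l^\dagger.\tag{11}$$
As the $k_l$ are distinct, the sum of these terms is the degree-zero part of $\omega_j$.

Since $\det H=1$ and $\sum a_l=0$, we have $\sum_lu_l^\dagger\nabla_ju_l=0$. The same holds for the $v_l$. Taking traces in (11) and integrating over $\mathbb T^2$ gives $w_j(V)=t_j$.

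**The top pairing.** Every unitary satisfies $[\omega_1,\omega_2]=c\,\omega_0-\nabla_1\omega_2+\nabla_2\omega_1$. With $\omega_0=2\pi iN$, integration by parts gives
$$4\pi i\deg u=\tau(N[\omega_1,\omega_2])=2\pi ic\,\tau(N^2)+\tau(\nabla_1N\,\omega_2-\nabla_2N\,\omega_1).\tag{12}$$

For $u=V$, let $\Gamma_j=H^\dagger\nabla_jH$, with $\nabla_j$ applied column by column. This matrix is skew-Hermitian, and $\nabla_jN=H[\Gamma_j,\Delta]H^\dagger$. By (11), the degree-zero part of $\omega_j$ is $H(-\Gamma_j+\text{a diagonal matrix})H^\dagger$. As $[\Gamma_j,\Delta]$ has zero diagonal, the last term of (12) equals
$$2\int_{\mathbb T^2}\operatorname{tr}(\Delta[\Gamma_1,\Gamma_2]).$$
Moreover
$$[\Gamma_1,\Gamma_2]_{ll}=2\pi ia_l-\partial_{x_1}(\Gamma_2)_{ll}+\partial_{x_2}(\Gamma_1)_{ll},$$
and the diagonal entries of $\Gamma_j$ are periodic. Hence
$$4\pi i\deg V=2\pi i\sum_lk_l(ck_l+2a_l)=4\pi i\sum_l\sigma_l=4\pi i.$$
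So $\deg V=1$. The values on $U_1$ and $U_2$ are immediate.

**Generation.** Pimsner's exact sequence gives a surjective index map $K_1(D)\to\mathbb Z$ whose kernel is generated by $[U_1]$ and $[U_2]$. Gabriel's unitary $U_3\in M_2(\mathcal D)$ has index $\pm c$ [G, §7].

By construction [G, §5], $U_3^*\nabla_0U_3=2\pi i\operatorname{diag}(1,-1)$. So (12) gives $\deg U_3=c$. Since $\deg$ vanishes on $U_1$ and $U_2$, it equals the index up to sign. Therefore $V$ has index $\pm1$, and $[U_1],[U_2],[V]$ generate $K_1(D)$. Their pairings show that they are independent. ∎

*Remark.* This computation gives $\langle U_3,\varphi_{1,2,3}\rangle=(2\pi i)^{3/2}c$. It corrects the constant $-(2\pi i)^{3/2}c/3$ printed in the 2010 arXiv version of [G]. That entry is not used here, and Gabriel's basis theorem is unaffected.

## 7. Proof of Theorem D

Cyclic theory was used to constrain isomorphisms of smooth noncommutative tori in [CEGJ]. Here we recover the Lie algebra $\mathfrak g$ from Hochschild homology. Let $\psi$ be a continuous automorphism of $\mathcal D$. By hypothesis $Z=0$.

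**The kernel of $\chi$ is intrinsic.** By (6), $HH_*(\mathcal K)$ is spanned by the cycles presenting the copies of $P$ and $Q$ in (7) and (9), together with their images under $B$. Truncating Fourier series, as at the end of §4, shows that all these cycles are limits of Hochschild boundaries. Conversely, $\chi$ kills limits of boundaries.

So the kernel of $\chi:HH_*(\mathcal D)\to\Lambda^*\mathfrak g^*$ is the closure of zero. Hence $\psi$ induces an automorphism $\bar\psi$ of the complex $(\Lambda^*\mathfrak g^*,d)$. By (6), $\psi$ also preserves $R_*$. It therefore acts on $HC_*(E)$, compatibly with $S$ and with the maps $\Lambda^k\mathfrak g^*\to HC_k(E)$.

Since $\psi(1)=1$, the map $\bar\psi$ is the identity in degree zero. That is, $\tau\psi=\tau$.

**The map $\bar\psi$ comes from a Lie automorphism.** Every continuous derivation $X$ induces, through $\iota_X$, an operator $\bar\iota_X$ of degree $-1$ on $\Lambda^*\mathfrak g^*$. Cap products anticommute on homology. So for a Hochschild cycle $z$ and $X_1,\dots,X_k\in\mathfrak g$,
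$$\chi(z)(X_1,\dots,X_k)=\tau(\iota_{X_k}\cdots\iota_{X_1}z).$$
Thus $\bar\iota_X$ is ordinary contraction when $X\in\mathfrak g$.

For arbitrary $X$, the operator $\bar\iota_X$ anticommutes with all these contractions. It is therefore determined by its value on a volume form. That value is the contraction of the volume form with a unique $X'\in\mathfrak g$, so $\bar\iota_X=\bar\iota_{X'}$.

Apply this to $\psi X\psi^{-1}$ for $X\in\mathfrak g$. We obtain $g\in GL(\mathfrak g)$ with $\bar\psi\,\bar\iota_X\bar\psi^{-1}=\bar\iota_{gX}$. Hence $\bar\psi=\Lambda^*(g^{-1})^t$. As $\bar\psi$ commutes with $d$, the map $g$ is a Lie algebra automorphism.

Let $g_0$ be the map induced on $\mathfrak g/\mathbb C\nabla_0$. Since $c\ne0$, we have $g\nabla_0=\det(g_0)\nabla_0$.

**The constraint from $K_0$.** By Abadie's results, both $K_0$ and $\tau(K_0)$ have rank three. So $\tau$ is injective on $K_0$ modulo torsion, and $\psi$ acts trivially on that quotient.

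Chern characters span $HP_0(\mathcal D)\cong HC_2(E)$ [G, §8]. Hence $\psi$ acts trivially on $HC_2(E)$, and in particular on its subspace $\Lambda^2\mathfrak g^*/d\Lambda^1\mathfrak g^*$. Dually, $\Lambda^2g$ is the identity on $\nabla_0\wedge\mathfrak g$. This says that $\det(g_0)\,g_0=1$.

Therefore $g_0$ is a scalar $\lambda$ with $\lambda^3=1$, and $\det g=\lambda^4=\lambda$.

**The action on $K_1$.** By Theorem C, the Chern character identifies $K_1\otimes\mathbb C$ with $HC_3(E)$, equivariantly for $\psi$. On the line
$$\Lambda^3\mathfrak g^*=\ker\big(S:HC_3(E)\to HC_1(E)\big),$$
$\psi$ acts by $\lambda^{-1}$. This line corresponds to the common kernel of $w_0,w_1,w_2$, which is spanned by
$$y=[V]-\theta_2[U_1]+\theta_1[U_2].$$
The vector $y$ is real and $\psi_*$ is an integer matrix. So $\lambda$ is real, and hence $\lambda=1$.

The integer matrix $\psi_*-1$ now annihilates a vector with rationally independent coordinates. It must be zero. ∎

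**Comparison with the $C^*$-algebra.** For these parameters, translation by $\theta$ is minimal. By [AAF+], $D$ is then a simple, separable, unital, nuclear, $\mathcal Z$-stable algebra satisfying the UCT. The classification theorem for this class lifts every automorphism of the Elliott invariant to a $*$-automorphism.

The group $K_1$ is an independent component of that invariant, so $\operatorname{Aut}(D)\to GL_3(\mathbb Z)$ is onto. An automorphism of $D$ mapping $\mathcal D$ onto itself is continuous on $\mathcal D$ by the closed graph theorem. By Theorem D, all such automorphisms lie in the kernel of this surjection.
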